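# Entropy and multifractal spectrum of multiplicity distributions from the QCD dipole cascade at asymptotic energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all generalized dimensions $D_q$, $q>0$, of the multiplicity distribution generated by Mueller's dipole cascade with the complete leading-order kernel. The distribution obeys pointwise KNO scaling, its entropy is $\ln\langle n\rangle+\mathrm{const}+o(1)$, and for $q>2/5$ its multifractal specific heat falls as $1/\ln s$. Multifractality survives only for $q<2/5$, beyond a second-order phase transition. If confinement limits the dipole sizes, all the $D_q$ coincide.

## 1. Introduction

The change of the multiplicity distribution (MD) $P_n$ with collision energy is one of the simplest probes of particle production. It can be summarized by the Shannon and Rényi entropies

$$S=I_1=-\sum_nP_n\ln P_n,\qquad I_q=\frac{\ln Z(q)}{1-q},\qquad Z(q)=\sum_nP_n^q. \tag{1}$$

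In hadron collisions $S$ is roughly proportional to $Y_m=\ln(\sqrt s/m_\pi)$ [1]. Suleymanov, Šumbera and Zborovský [2] followed this regularity up to 14 TeV with three $pp$ event generators. Two of them gave a constant $S/Y_m$ and a power growth of $\langle n\rangle$. All three gave a nearly energy independent specific heat $c$ in Bershadskii's formula [3]

$$\frac{I_q}{Y_m}\simeq D_1-c+c\,\frac{\ln q}{q-1}. \tag{2}$$

Fits to data at $q\ge1$ gave $c\approx0.08$, and these findings were read as evidence of multifractality. The generalized dimensions, however, are limits,

$$D_q=\lim_{Y_m\to\infty}I_q/Y_m,$$

which simulations at finite energy cannot determine.

Kharzeev and Levin [4] later connected $S$ with the entanglement entropy of Mueller's dipole cascade [5]. Versions of the cascade without transverse dimensions give geometric or negative binomial MDs, and these have been compared with $pp$ data [6]. Koba–Nielsen–Olesen (KNO) scaling has been derived in the double-logarithmic limit [7], and a geometric MD in the diffusion approximation [8].

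For the complete kernel there are estimates of moments and tails [9,10], and a recent Monte Carlo calculation of the entropy with cutoffs [11]. To our knowledge, neither pointwise KNO scaling nor the spectrum $D_q$ has been derived for this kernel.

We derive both here. Section 2 gives conditions under which KNO scaling controls the entropies. Section 3 treats the specific heat and two bounds on $Z(q)$. Section 4 defines the cascades and states the results, which are proved in Section 5 and discussed in Section 6.

## 2. Entropy

Convergence of $n/\langle n\rangle$ in distribution does not fix the entropy, which depends on the individual $P_n$. We therefore use a stronger form of KNO scaling. Suppose that $\langle n\rangle\to\infty$ and that

$$\sup_n\Big|\langle n\rangle P_n-\psi\Big(\frac n{\langle n\rangle}\Big)\Big|\to0,\qquad \langle n^p\rangle\le C_p\langle n\rangle^p\quad(0<p<p_*), \tag{3}$$

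where $\psi$ is a bounded continuous density and $p_*>1$. Then, for $q>1/(1+p_*)$,

$$I_q=\ln\langle n\rangle+H_q+o(1),\qquad H_q=\frac{\ln\int\psi^q}{1-q},\qquad H_1=-\int\psi\ln\psi . \tag{4}$$

To see this, put $f(z)=\langle n\rangle P_{\lfloor z\langle n\rangle\rfloor}$, so that $\langle n\rangle^{q-1}Z(q)=\int f^q$. The functions $f$ are uniformly bounded and tend to $\psi$. For $q<1$ choose $p$ between $(1-q)/q$ and $p_*$. Hölder's inequality gives

$$\int_{z_0}^\infty f^q\le\Big(\int z^pf\Big)^q\Big(\int_{z_0}^\infty z^{-pq/(1-q)}dz\Big)^{1-q},$$

which is uniformly small for large $z_0$. Boundedness of $f$ extends this tail estimate to $q\ge1$.

Since $|f^q|=f^{\mathrm{Re}\,q}$, we have $\int f^q\to\int\psi^q$ locally uniformly in the half-plane $\mathrm{Re}\,q>1/(1+p_*)$. Hence all derivatives in $q$ converge as well. This proves (4), including the case $q=1$.

Among densities on $z>0$ with unit mean, $H_1\le1$, with equality only for $\psi=e^{-z}$. This is the bound used in Refs. [1,2].

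## 3. Multifractality

At temperature $T=1/q$ the specific heat is

$$c(q)=\frac{q^2}{Y_m}\,\partial_q^2\ln Z(q).$$

It equals the constant $c$ when Eq. (2) is exact. Under (3), convergence of the derivatives gives

$$Y_m\,c(q)\to q^2\,\partial_q^2\ln\int\psi^q,\qquad q>\frac1{1+p_*}. \tag{5}$$

The limit is $q^2$ times the variance of $\ln\psi$ under the normalized weight $\psi^q$.

A good fit to Eq. (2) therefore does not establish multifractality. An exponential $\psi$ reproduces Eq. (2) with $cY_m=1$, and a Gaussian does so with $cY_m=1/2$. In both cases all the $D_q$ are equal.

At small $q$ we need two bounds. Let $q<1$ and $p=(1-q)/q$. Hölder's inequality, used as in Ref. [12], gives for every $p'>p$

$$Z(q)\le\big\langle(1+n)^{p'}\big\rangle^q\Big(\sum_{n\ge0}(1+n)^{-p'/p}\Big)^{1-q}. \tag{6}$$

Next, suppose that given some event $E$ all the conditional probabilities satisfy $P(n|E)\le1/B$. Then $P(n|E)^q\ge B^{1-q}P(n|E)$, and so

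$$Z(q)\ge\big[\mathbb P(E)\,B^p\big]^q. \tag{7}$$

## 4. Dipole cascades

We measure rapidity in units of $\pi/(\alpha_sN_c)$ and call this variable time. The cascade runs for a time $y=\kappa Y_m$, with $\kappa>0$ fixed. A dipole of size $r$ has position $x=\ln(r^2/r_0^2)$, where $r_0$ is a fixed resolution. We consider two models.

1. In the **free cascade** [5], each dipole $\mathbf r$ splits independently into $\mathbf z$ and $\mathbf r-\mathbf z$ at the rate
$$\frac{d^2\mathbf z}{2\pi}\,\frac{\mathbf r^2}{\mathbf z^2(\mathbf r-\mathbf z)^2}. \tag{8}$$

2. In the **confined cascade** (compare Refs. [10,11]), splittings that would produce a dipole larger than $R$ are vetoed.

The initial hadron is an energy independent, possibly random, set of dipoles. Their number is nonzero and bounded, and their positions satisfy $|x|\le L$. In the second model their sizes are below $R$.

Each final dipole independently yields $\eta(x)\in\{0,1,2,\dots\}$ particles or charged pairs, and $n$ is the total. We allow two kinds of yield. The first is the *sharp count* $\eta=1_{x>0}$ of Ref. [10]. The second is any random yield with the following properties:

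- $\mathbb E\,\eta(x)^k\le C_{k,\gamma}e^{\gamma x}$ for all $x$, all $k\ge1$ and all $0<\gamma<1$. The sharp count also obeys this bound.
- For $x$ in some compact interval $K_0$, the yield takes two consecutive values, each with probability bounded away from zero.

An example is a Poisson yield with mean proportional to $1-e^{-r^2/r_0^2}$. In the confined cascade we require the sizes in $K_0$, or $r_0$ for the sharp count, to be below $R/2$.

The results involve the BFKL eigenvalue $\chi(\gamma)=2\Psi(1)-\Psi(\gamma)-\Psi(1-\gamma)$, where $\Psi$ is the digamma function. Its special values are

$$\omega\equiv\chi(\tfrac12)=4\ln2,\qquad \chi(\tfrac34)=6\ln2=\tfrac32\,\omega . \tag{9}$$

Since $(\gamma\chi'-\chi)'=\gamma\chi''>0$, the ratio $\chi(\gamma)/\gamma$ first decreases and then increases on $(0,1)$. It diverges at both ends, and by (9) it takes equal values at $1/2$ and $3/4$.

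Each $\gamma<1/2$ thus has exactly one partner $\beta>3/4$ with the same ratio. The quotient $\beta/\gamma$ decreases from $\infty$ to $3/2$ as $\gamma$ increases to $1/2$. Consequently, for $p>3/2$ the equation

$$\chi(p\gamma_p)=p\,\chi(\gamma_p),\qquad 0<\gamma_p<\min(\tfrac12,\tfrac1p), \tag{10}$$

has exactly one solution. For $p\le3/2$ we set $\gamma_p=1/2$.

**Result 1 (entropy).** *In the free cascade $\langle n\rangle\sim\mathrm{const}\cdot e^{\omega y}/\sqrt y$, and (3) holds with $p_*=3/2$. The function $\psi$ is smooth and does not depend on the yield. Its tail is $\int_z^\infty\psi\sim\mathrm{const}\cdot z^{-3/2}$, with a positive constant. Hence (4) and (5) hold for all $q>2/5$, and*

$$S-\ln\langle n\rangle\to H_1<1 .$$

**Result 2 (spectrum).** *In the free cascade,*

$$D_q=\begin{cases}4\kappa\ln2,& q\ge2/5,\\[2pt] \kappa\,\chi\big(\gamma_{(1-q)/q}\big),&0<q<2/5.\end{cases} \tag{11}$$

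*Moreover, $y^{-1}\ln\langle n^p\rangle\to p\chi(\gamma_p)$ for all $p\ge1$. The limiting specific heat $q^2\partial_q^2[(1-q)D_q]$ vanishes for $T<5/2$. At $T=5/2$ it jumps by*

$$\Delta c=\frac{35}{3}\,\zeta(3)\Big(1-\frac{\ln2}{2G}\Big)^2\kappa\approx5.42\,\kappa, \tag{12}$$

*where $G$ is Catalan's constant.*

**Result 3 (confinement).** *In the confined cascade, $D_q=4\kappa\ln2$ for every $q>0$.*

## 5. Derivation

The martingale estimates of Section 5.3 follow Biggins [13], and the tail argument there is due to Guivarc'h and Liu [14]. The main new step is the control of individual probabilities in Sections 5.4 and 5.5. It adapts the Fourier method known for Galton–Watson processes [15].

In this section $s$ and $t$ denote times, and $C$ denotes constants independent of them. The expectation $\mathbb E_x$ refers to a cascade started from one dipole at $x$, with $x=0$ if omitted. We write $X_i(t)$ for the positions, $\mathcal F_t$ for the history, $n_t$ for the total yield, and $N_t(K)$ for the number of dipoles in an interval $K$. The cascade is free until Section 5.7.

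### 5.1 Construction and mean multiplicity

Let $a\ge b$ be the daughter sizes divided by the parent size, and let $\nu$ be the measure (8) in these variables. Then $a\ge1/2$, $|a-1|\le b$, and

$$\chi(\gamma)=\int(a^{2\gamma}+b^{2\gamma}-1)\,d\nu .$$

Integration over the azimuth shows that daughters displaced by $h$ in position appear at the rate $dh/|1-e^h|$. For $h<-\ln4$, splittings with $a\le1$ contribute at least $dh/3$, because they include all emissions within an angle $\pi/3$ of the parent.

The line that always follows the larger daughter will be called a *stem*. It is driven by a Poisson process of intensity $dt\,d\nu$, and its jumps $\ln a^2$ are absolutely summable on bounded time intervals. Each smaller daughter starts an independent stem.

This defines a branching Lévy process without an ultraviolet cutoff. For any nonnegative functional $F$ of the ancestral line, the many-to-one formula [16] states that

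$$\mathbb E_x\sum_iF(\text{line of }i\text{ up to }t)=e^{t\chi(\gamma)}\,\mathbb E^\gamma_x\big[e^{-\gamma(\xi_t-x)}F(\xi)\big]. \tag{13}$$

Here $\xi$ is the pure jump process with jump measure $e^{\gamma h}dh/|1-e^h|$. Its cumulant function is $w\mapsto\chi(\gamma+w)-\chi(\gamma)$.

Since $\mathrm{Re}\,\chi(\gamma+i\theta)=-2\ln|\theta|+O(1)$ at large $|\theta|$, the characteristic function of $\xi_t$ is integrable for $t\ge1$. The density of $\xi_t$ is then at most $C/\sqrt t$ and obeys the uniform local central limit theorem.

Put $g=\mathbb E\eta$, $m(x,s)=\mathbb E_xn_s$ and

$$\mu(x,s)=\frac{e^{\gamma x+s\chi(\gamma)}}{\sqrt{1+s}} .$$

The function $g(x)e^{-\gamma x}$ is bounded and integrable. Equation (13) therefore gives, uniformly in $x$,

$$m\le C\mu,\qquad \frac m\mu=A\exp\Big[-\frac{(x+s\chi')^2}{2s\chi''}\Big]+o(1)\quad(s\to\infty), \tag{14}$$

where $A=(2\pi\chi'')^{-1/2}\int ge^{-\gamma x}dx>0$.

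### 5.2 Upper bounds on moments

Let $Q_\gamma(t)=\sum_ie^{\gamma X_i(t)}$. For $p>1$, $p\gamma<1$ and $\delta>0$ we show that

$$\mathbb E\,Q_\gamma(t)^p+\mathbb E\,n_t^p\le C\exp\big[t\max\{p\chi(\gamma),\chi(p\gamma)\}+\delta t\big]. \tag{15}$$

First discard all daughters with $b<\epsilon$, together with their progeny. This leaves finitely many dipoles. A splitting of dipole $i$ changes $Q_\gamma$ by $e^{\gamma X_i}\Delta$, where $\Delta=a^{2\gamma}+b^{2\gamma}1_{b\ge\epsilon}-1$. The integrals $\int|\Delta|\,d\nu$ and $\int|\Delta|^pd\nu$ are bounded uniformly in $\epsilon$, the second because $p\gamma<1$.

For every $\delta'>0$ and all $w\ge-1$,

$$(1+w)^p-1\le pw+\delta'|w|+C_{\delta'}|w|^p .$$

Taking $w=e^{\gamma X_i}\Delta/Q_\gamma$ and summing over splittings, we find that the drift of $Q_\gamma^p$ is at most

$$\Lambda Q_\gamma^p+CQ_{p\gamma},\qquad \Lambda=p\chi(\gamma)+\delta/2 . \tag{16}$$

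Localization and Fatou's lemma give

$$e^{-\Lambda t}\,\mathbb EQ_\gamma(t)^p\le1+C\int_0^te^{s(\chi(p\gamma)-\Lambda)}ds .$$

Monotone convergence removes $\epsilon$. Finally, Rosenthal's inequality [17] for independent nonnegative variables reads

$$\mathbb E\Big(\sum\eta_i\Big)^p\le C\Big(\sum\mathbb E\eta_i\Big)^p+C\sum\mathbb E\eta_i^p .$$

It gives $\mathbb E[n_t^p|\mathcal F_t]\le C(Q_\gamma^p+Q_\gamma)$, which completes the proof of (15).

### 5.3 The limiting distribution

Call $(\gamma,p)$ *admissible* if $1<p\le2$, $p\gamma<1$ and $d\equiv p\chi(\gamma)-\chi(p\gamma)>0$. By the shape of $\chi(\gamma)/\gamma$, every pair with $\gamma\le1/2$ and $1<p<3/2$ is admissible. For an admissible pair, every $x$ and $0\le t\le s$, we claim that

$$\mathbb E_x\big|n_s-\mathbb E[n_s|\mathcal F_t]\big|^p\le Ce^{-dt/2}\mu(x,s)^p,\qquad \mathbb E_xn_s^p\le C\mu(x,s)^p . \tag{17}$$

Divide $[t,s]$ at points $t_j$ into unit steps, the last possibly shorter, and count the drawing of the yields as one further step. Each increment of the conditional expectation of $n_s$ is, given the past, a sum of independent centred terms, one per dipole. By (14), (15) and the bound on $\eta$, a dipole at $X$ at time $t_j$ contributes a term with $p$-th moment at most $C\mu(X,s-t_j)^p$.

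The von Bahr–Esseen inequality [18] states that $\mathbb E|\sum Y_j|^p\le2\sum\mathbb E|Y_j|^p$ for martingale differences. Applied to both sums, it bounds the first expression in (17) by

$$C\mu(x,s)^p\sum_je^{-dt_j}\Big(\frac{1+s}{1+s-t_j}\Big)^{p/2}.$$

The fraction is at most $1+t_j$, which proves the first estimate. Setting $t=0$ gives the second.

Now put $u=-\chi'(\gamma)$, and translate one fixed cascade so that it starts at $x=us+z$. For fixed $t$, Eq. (14) and dominated convergence give

$$\mathbb E[n_s|\mathcal F_t]/\mu(x,s)\to Ae^{-t\chi(\gamma)}Q_\gamma(t)\quad\text{in }L^p .$$

By (17), the martingale $e^{-t\chi(\gamma)}Q_\gamma(t)$ is then Cauchy in $L^p$. Its limit $W_\gamma$ satisfies

$$n_s/\mu(us+z,s)\to AW_\gamma\quad\text{in }L^p, \tag{18}$$

uniformly for bounded $z$. It has mean one, and it is not constant because $\mathbb E[W_\gamma|\mathcal F_1]$ is not.

At $\gamma=1/2$ we have $u=0$. This gives the mean multiplicity in Result 1 and the moment bounds in (3). For initial sizes $r_j$ it also gives

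$$\frac n{\langle n\rangle}\to\frac{\sum_jr_jW^{(j)}}{\langle\sum_jr_j\rangle}, \tag{19}$$

where the $W^{(j)}$ are independent copies of $W=W_{1/2}$. This limit does not involve the yield.

To find its tail, branch at time 1. Then $W=\sum_iV_iW^{(i)}$ with $V_i=e^{X_i(1)/2-\omega}$. Define a random pair $(V,U)$ by

$$\mathbb EF(V,U)=\mathbb E\sum_iV_i\,F\Big(V_i,\sum_{j\ne i}V_jW^{(j)}\Big).$$

The size-biased variable $W^*$, whose law is $w\,\mathbb P(W\in dw)$, satisfies $W^*\overset{d}=VW^*+U$ with $W^*$ independent of $(V,U)$.

We apply the Kesten–Goldie theorem [19]. It states that $\mathbb P(W^*>z)\sim C_+z^{-\alpha}$ with $C_+>0$, provided that $V,U>0$, $\ln V$ is nonlattice, $\mathbb EV^\alpha=1$, and both $\mathbb EV^\alpha\ln^+V$ and $\mathbb EU^\alpha$ are finite.

In our case $\ln V$ has a density, and $\mathbb EV^w<\infty$ for $0<w<1$. By (9), Jensen's inequality and (15),

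$$\mathbb EV^{1/2}=e^{\chi(3/4)-3\omega/2}=1,\qquad \mathbb EU^{1/2}\le\mathbb E\Big(\sum V_i\Big)^{3/2}<\infty .$$

Thus $\alpha=1/2$ and $\mathbb P(W>z)\sim\frac13C_+z^{-3/2}$. Power tails of independent nonnegative variables add, so the limit (19) has the same exponent.

### 5.4 A fixed interval is rarely depleted

We prove that for every compact interval $K$, every $0<\rho<1$ and all $k,L>0$,

$$\sup_{x\ge-L}\mathbb E_x\,\rho^{N_t(K)}\le Ce^{-kt}. \tag{20}$$

This is a weak analogue of the Levin–Tuchin law [20].

Choose $\gamma\in(1/2,3/4)$ so close to $1/2$ that $(\gamma,5/4)$ is admissible, and put $v=\chi'(\gamma)>0$. The Paley–Zygmund inequality reads

$$\mathbb P\big(N\ge\tfrac12\mathbb EN\big)\ge\big[(\tfrac12\mathbb EN)^p/\mathbb EN^p\big]^{1/(p-1)}. \tag{21}$$

With (14) and (17), it provides $c_0>0$ such that, for large $s$,

$$\mathbb P_x\big(n_s\ge c_0\mu(x,s)\big)\ge c_0\qquad\text{whenever }|x+vs|\le2\sqrt s . \tag{22}$$

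The same holds with $N_s(K)$ in place of $n_s$, since Sections 5.1–5.3 also apply to the yield $1_K$.

Let $\tau=t^{3/4}$. The downward jumps of the initial stem are at most $\ln4$. Their total size $\Sigma$ up to time $\tau$ therefore satisfies $\mathbb Ee^{w\Sigma}=e^{C_w\tau}$ for every $w>0$. The probability that the stem falls below $-vt/2$ by time $\tau$ is at most

$$\exp[-w(vt/2-L)+C_w\tau].$$

This is $O(e^{-kt})$ if $w$ is large enough.

Now consider smaller daughters emitted by this stem at times $\sigma\le\tau$, in splittings with $a\le1$, at positions within $\sqrt t$ of $-v(t-\sigma)$. Let $J$ count those that have a descendant in $K$ at time $t$. While the stem is above $-vt/2$, Section 5.1 and Eq. (22) show that $J$ has intensity $\iota\ge\frac23c_0\sqrt t$ for large $t$.

The process $\rho^J\exp[(1-\rho)\int\iota\,d\sigma]$ is a nonnegative local martingale starting at 1. Histories in which the stem stays above $-vt/2$ therefore contribute at most $\exp[-\frac23(1-\rho)c_0t^{5/4}]$ to $\mathbb E_x\rho^J$. Since $N_t(K)\ge J$, this proves (20).

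### 5.5 Individual probabilities

Let $\phi_s(x,\theta)=\mathbb E_xe^{i\theta n_s}$. Suppose that $|\phi_{s'}(x'+z,\theta)|\le\rho<1$ for all $z\in K$. Branching at time $s-s'$ and using (20), we obtain

$$|\phi_s(x,\theta)|\le\mathbb E_x\rho^{N_{s-s'}(x'+K)}\le Ce^{-k(s-s')}\qquad(s\ge s',\ x\ge x'-L). \tag{23}$$

Fix $\gamma\le1/2$, so that $u\ge0$, and abbreviate

$$\mu(s)=\mu(us,s)=\frac{e^{\lambda s}}{\sqrt{1+s}},\qquad \lambda=\chi(\gamma)-\gamma\chi'(\gamma).$$

This function is increasing, since $\lambda>1/2$. We show that for every $k$

$$|\phi_s(x,\theta)|\le C\big(1+|\theta|\mu(s)\big)^{-k}\qquad\text{for }|\theta|\le\pi,\ x\ge\max(us,0)-L . \tag{24}$$

*Small frequencies.* The characteristic function of a nonconstant variable has modulus below one in a punctured neighbourhood of zero. By (18), there are therefore $\delta>0$, $\rho<1$ and $s_1$ such that

$$\big|\phi_s\big(us+z,\pm\delta/\mu(s)\big)\big|\le\rho\qquad(0\le z\le1,\ s\ge s_1). \tag{25}$$

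For $0<|\theta|\le\theta_1\equiv\delta/\mu(s_1)$, define $s'$ by $|\theta|\mu(s')=\delta$. If $s'>s$, then $|\theta|\mu(s)<\delta$ and (24) is trivial. Otherwise apply (23) with $x'=us'$, and note that $|\theta|\mu(s)\le\delta e^{\lambda(s-s')}$.

*Remaining frequencies.* It suffices to find a time $s_0$ such that, for starting points in an interval $K_0$, the variable $n_{s_0}$ takes two consecutive values with probabilities bounded below. Then $|\phi_{s_0}|\le\rho<1$ on $K_0$ for $\theta_1\le|\theta|\le\pi$, and (23) with $x'=0$ gives (24). For a random yield this holds with $s_0=0$ by assumption.

For the sharp count, fix a small $\epsilon>0$ and take $K_0=[3\epsilon,4\epsilon]$. Call a cascade *quiet* if its stem stays within $\epsilon$ of the starting point and all other dipoles end more than $6\epsilon$ below that point. The probability of this tends to one as the duration $s$ tends to zero. Indeed, the stem is right-continuous, and the other dipoles contribute $e^{\omega s}-e^{s\int(a-1)d\nu}\to0$ to $\mathbb EQ_{1/2}$.

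Let $\mathcal B$ be the set of splittings with $|\ln a^2|,|\ln b^2|<\epsilon/2$, so that $0<\nu(\mathcal B)<\infty$. Choose $s_0$ so small that, for every duration up to $s_0$, with probability at least $1/2$ the cascade is quiet and its stem has no splitting in $\mathcal B$. Such a history started in $K_0$ has $n_{s_0}=1$.

Inserting one splitting from $\mathcal B$, with a quiet daughter cascade, gives $n_{s_0}=2$. By the Poisson property these histories have probability at least $s_0\nu(\mathcal B)/4$. This completes the proof of (24).

Fourier inversion now yields

$$\max_n\mathbb P_x(n_s=n)\le C/\mu(s)\qquad\text{for }x\ge\max(us,0)-L . \tag{26}$$

For $\gamma=1/2$, the mean $\langle n\rangle$ is comparable to $\mu(y)$. If $\phi$ is the characteristic function of the full MD, then

$$\langle n\rangle P_n=\frac1{2\pi}\int_{|w|\le\pi\langle n\rangle}\phi\Big(\frac w{\langle n\rangle}\Big)e^{-iwn/\langle n\rangle}dw .$$

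Applying (24) to one initial dipole bounds the integrand by $C(1+|w|)^{-k}$. By dominated convergence, the limit (19) has a smooth density $\psi$, and the convergence in (3) is uniform in $n$. The power tail excludes $\psi=e^{-z}$, so $H_1<1$. This proves Result 1.

### 5.6 The spectrum below $q=2/5$

Let $p=(1-q)/q>3/2$, $\gamma=\gamma_p$ and $\beta=p\gamma\in(3/4,1)$. Equations (6) and (15), with $p'\downarrow p$, give $\limsup I_q/y\le\chi(\gamma)$.

For the lower bound we follow the picture of Refs. [9,10], in which one rare large dipole produces a high multiplicity. We optimize both its size and its production time. Put $w=\chi'(\beta)>0$ and $N=N_t([wt,wt+1])$. Equation (13) and the local central limit theorem give

$$\mathbb EN=e^{t[\chi(\beta)-\beta w]+o(t)}.$$

For $\ell>1$ close to one we have $\chi(\ell\beta)>\ell\chi(\beta)$. Since $N\le e^{-\beta wt}Q_\beta(t)$, Eq. (15) gives

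$$\mathbb EN^\ell\le e^{t[\chi(\ell\beta)-\ell\beta w]+o(t)}.$$

By (21), $\liminf t^{-1}\ln\mathbb P(N>0)\ge[\ell\chi(\beta)-\chi(\ell\beta)]/(\ell-1)$. Letting $\ell\downarrow1$, we find

$$\mathbb P(N>0)\ge e^{t[\chi(\beta)-\beta w]-o(t)}. \tag{27}$$

Split $y=t+s$ so that $wt=us$, where $u=-\chi'(\gamma)>0$. Let $E$ be the event that some dipole lies at or above $wt-L$ at time $t$. Equation (27) bounds its probability from below.

Given $\mathcal F_t$, the multiplicity is the yield of that dipole's cascade plus an independent term. By (26), we may therefore take $B=\mu(s)/C$ in (7). Hence

$$\frac1q\ln Z(q)\ge t[\chi(\beta)-\beta w]+ps[\chi(\gamma)+\gamma u]-o(y)=p\chi(\gamma)\,y-o(y).$$

The last step uses $\beta wt=p\gamma us$ and Eq. (10). Since $qp=1-q$, this proves (11) for $q<2/5$. Result 1 covers $q>2/5$, and monotonicity of $I_q$ covers $q=2/5$.

For the moment exponents, (15) is the upper bound. The lower bound follows from (6), (11) and the continuity of $\gamma_p$.

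Finally, put $M(p)=p\chi(\gamma_p)$. Then $(1-q)D_q=\kappa qM(1/q-1)$, so the limiting specific heat is $\kappa TM''(T-1)$. It vanishes for $T<5/2$. We use the values

$$\chi'(\tfrac12)=0,\qquad \chi''(\tfrac12)=28\zeta(3),\qquad \chi'(\tfrac34)=16G .$$

Differentiating (10) and letting $p\downarrow3/2$ gives

$$\frac{d\gamma_p}{dp}=-\frac13\Big(1-\frac{\ln2}{2G}\Big),\qquad M'=\omega,\qquad M''=42\,\zeta(3)\Big(\frac{d\gamma_p}{dp}\Big)^2 .$$

Thus $M'$ is continuous, and the jump of $M''$ gives (12). This proves Result 2.

### 5.7 The confined cascade

Drive both cascades by the same Poisson processes, and let the confined stems skip vetoed splittings. Vetoes cannot accumulate. If a stem lies a distance $\ell$ below the boundary, the upward jumps of $\ln(1/\ell)$ have total mean size per unit time at most

$$\int_0^\ell\ln\frac{\ell}{\ell-h}\,\frac{dh}h=\frac{\pi^2}6 .$$

The stem therefore stays a positive distance from the boundary on bounded time intervals.

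A vetoed splitting has $a>1$. Each confined dipole thus has its own partner in the free cascade, of at least the same size. Replacing $g(x)$ by $\sup_{x'\le x}g(x')$ shows that $m\le C\mu$ remains valid.

*Upper bound.* Repeat Section 5.2 with $\gamma=1/2$. Vetoed splittings have $\Delta>0$, so omitting them lowers the linear term. Allowed splittings change $Q_{1/2}$ by at most $2R/r_0$. The last term of (16) can therefore be replaced by $CQ_{1/2}$, for every $p>1$.

It follows that $\langle n^p\rangle\le e^{p\omega y+o(y)}$. Equation (6) and monotonicity in $q$ give $\limsup I_q/y\le\omega$ for all $q>0$.

*Lower bound.* Take $\gamma>1/2$ and $v$ as in Section 5.4, with $\gamma$ close enough to $1/2$ that $\lambda>1/2$. Now $u=-v$. We verify the inputs to (26) in three steps.

**(i) Equation (22) remains valid.** Let $x_*$ be the position of a dipole of size $R/2$. Call a free dipole *clean* if its ancestral line stays below $x_*$. By the triangle inequality no splitting on such a line is vetoed, so clean dipoles occur unchanged in the confined cascade. We claim that for every compact interval $K\subset(-\infty,x_*)$ and large $s$,

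$$\mathbb P^\gamma_x\Big(\xi_s\in K,\ \sup_{t\le s}\xi_t<x_*\Big)\ge\frac1{C\sqrt s}\qquad\text{when }x+vs=O(\sqrt s). \tag{28}$$

First take $K=[-\ell-1,-\ell]$. Without the constraint on the supremum, the local central limit theorem gives (28) with $C$ independent of $\ell$.

Put $\epsilon=\gamma-1/2<1/4$, and consider paths that reach $x_*$ during $[s-j-1,s-j]\cap[0,s]$. Use the bound $1_K(\xi_s)\le e^{-\epsilon(\xi_s+\ell)}$. The last $j$ units of time then contribute the factor $e^{-j[\chi(\gamma)-\omega]}$. If the path is at $X$ when the crossing interval begins, Doob's inequality under $\mathbb P^{1/2}$ bounds the contribution of that interval by

$$Ce^{-\epsilon X}\min\big(1,e^{(X-x_*)/4}\big).$$

This function is bounded and integrable, so its average over $X$ is at most $C/\sqrt{1+s-j}$. Summing over $j$, the excluded paths have probability at most $Ce^{-\epsilon\ell}/\sqrt s$. This proves (28) for large fixed $\ell$. Any other $K$ is reached in one more unit of time, with probability bounded below, by one suitable jump while the other jumps stay small.

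By (13) and (28), the clean contributions to $n_s$ and $N_s(K)$ have means at least $\mu(x,s)/C$. Their $p$-th moments are bounded by the free ones in (17). Inequality (21) now gives (22).

**(ii) Equations (20) and (23) remain valid** for $K$ below $x_*$. Vetoes remove only upward jumps of the stem, and Section 5.4 used only emissions with $a\le1$. The constants are uniform as $R$ increases, which covers the translations $x'=us'\le0$ that we need.

The argument for two consecutive values also survives if $7\epsilon<x_*$, with $\epsilon$ as in Section 5.5. The stems used there are then clean, and all other dipoles are no larger than their free partners.

**(iii) Equation (25) remains valid.** Start at $-vs+z$ with $0\le z\le1$. Then $\mathbb En_s\le C_1\mu(s)$, so $n_s\le2C_1\mu(s)$ with probability at least $1/2$.

With probability bounded below, the stem rises in the first unit of time by an amount in $[h,h+1]$, where $h$ is any fixed constant. For large $h$, Eq. (22) then gives $\mathbb P(n_s\ge3C_1\mu(s))\ge c_1>0$. By Markov's inequality, $n_s$ exceeds $C_2\mu(s)$ with probability at most $c_1/2$, where $C_2=2C_1/c_1$.

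Two independent copies $n_s,n_s'$ therefore differ by an amount in $[C_1\mu(s),C_2\mu(s)]$ with probability at least $c_1/4$. At $|\theta|=1/(C_2\mu(s))$,

$$|\phi_s|^2=\mathbb E\cos\big[\theta(n_s-n_s')\big]\le1-\frac{c_1}4\Big(1-\cos\frac{C_1}{C_2}\Big)<1,$$

which is (25).

Section 5.5 now gives (26) for the confined cascade. Since $I_q\ge-\ln\max_nP_n$,

$$\liminf I_q/y\ge\chi(\gamma)-\gamma\chi'(\gamma).$$

The right-hand side tends to $\omega$ as $\gamma\downarrow1/2$. This proves Result 3.

## 6. Summary and discussion

Reference [2] proposed two regularities on the basis of data and simulations. We have decided both for the leading-order QCD dipole cascade.

The first, entropy scaling, holds with and without confinement, with $D_1=4\kappa\ln2$. In the free cascade the difference $S-\ln\langle n\rangle$ converges. Its limit is the same for all the yields considered and lies strictly below the maximal value 1. The geometric MD of Refs. [4,8] is therefore not the asymptotic distribution for the complete kernel.

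The second, a constant nonzero specific heat, fails asymptotically. In the range $q\ge1$ fitted in Ref. [2], both cascades are monofractal. In the free cascade it is $c\,Y_m$ that tends to a constant. For comparison, $c\approx0.08$ between 20 GeV and 1.8 TeV corresponds to $cY_m\approx0.4$–$0.8$, the size expected from Eq. (5) for ordinary KNO shapes.

True multifractality occurs only for $q<2/5$. It comes from rare large dipoles and disappears under confinement. The same dipoles make $\langle n^2\rangle/\langle n\rangle^2$ grow exponentially with $y$ in the free cascade, although the MD scales pointwise. Growth of normalized moments thus does not by itself exclude KNO scaling.

These results concern the linear cascade at large $N_c$ and fixed coupling. The link between dipoles and hadrons is a model assumption, as in Refs. [4,6,10]. Saturation and energy conservation are absent, and the latter would limit the growth $D_q\simeq\kappa/q$ of Eq. (11) as $q\to0$. We have not estimated the energy at which the asymptotic behaviour sets in.
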